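\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cN}{\mathcal N}

\title{A short proof of the robustness of the minimum $\ell_2$ interpolator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum $\ell_2$-norm interpolator in the model $\bY=\bX\beta^*+\xi$, where the $n$ rows of $\bX$ are independent $\cN(0,\Sigma)$ vectors. Chinot and Lerasle bounded its estimation and prediction errors from above for arbitrary noise, and its prediction error from below for noise independent of the design, with failure probability exponentially small in $n$. We give an elementary, self-contained proof of their whole theorem, with explicit constants. The two upper bounds follow from a single eigenvalue inequality, applied to a Gaussian matrix and to its transpose, which we prove by a Gaussian integral. The lower bound follows from the Cauchy--Schwarz inequality and a tail bound for one Gaussian vector. No net, chaining, symmetrization, Gaussian comparison or entropy argument is used.
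\end{abstract}

\section{Introduction}

Suppose that an unknown vector $\beta^*\in\R^p$ is observed through
\[
\bY=\bX\beta^*+\xi\enspace,
\]
where $\bX\in\R^{n\times p}$ has i.i.d.\ $\cN(0,\Sigma)$ rows and $\xi\in\R^n$ is a noise vector, which may depend on $\bX$. When $\Sigma$ has rank at least $n$, the data can almost surely be fitted exactly, and the shortest vector that fits them is
\begin{equation}\label{eq:def}
\hat\beta=\argmin_{\beta:\ \bX\beta=\bY}\|\beta\|_2=\bX^\dagger\bY,\qquad \bX^\dagger=\bX^T(\bX\bX^T)^{-1}\enspace.
\end{equation}
We are interested in its estimation error $\|\hat\beta-\beta^*\|_2$ and its prediction error $\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2$.

Bartlett, Long, Lugosi and Tsigler \cite{BLLT} showed that the prediction error can be small even though $\hat\beta$ fits the noise. Chinot and Lerasle \cite[Theorem 1]{CL} then obtained upper bounds on both errors that hold for every $\xi$, and a lower bound on the prediction error when $\xi$ is independent of $\bX$. Their proof controls the least singular value of $\bX$ by a net and sub-exponential tail bounds. Both prediction bounds rest on a generic chaining inequality for quadratic processes \cite{Dirksen}, expressed in terms of Gaussian widths through the majorizing measure theorem.

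Several other routes lead to bounds of this kind. Chinot, L\"offler and van de Geer \cite{CLG} treat arbitrary noise and general norms by the small-ball method. It replaces chaining by symmetrization, contraction and concentration of suprema, and it needs a separate bound on the norm of the interpolated noise. For Gaussian noise, \cite{KZSS,ZKSS} reach sharp constants with Gordon's comparison theorem \cite{Gordon}. One can also cut the spectrum of $\Sigma$ in two and invoke bounds on the extreme singular values of each block \cite{HKNPU,LS}. Finally, the underlying bounds on sample covariance matrices have PAC-Bayesian proofs \cite{Oliveira,Mourtada,Zhivotovskiy}. Each route calls on some general tool to pass from one fixed direction to all directions at once.

Here that passage is a direct computation. If $W\succeq0$, $B\succ0$, $\alpha>0$, $z\sim\cN(0,B)$ and $\zeta\sim\cN(0,1)$, then
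\begin{equation}\label{eq:idea}
\E_z\big[\|z\|_2^\alpha\, e^{-z^TWz/2}\big]\ \geq\ \frac{\E|\zeta|^\alpha}{\det(I+BW)^{1/2}\,\lambda_{\min}(W+B^{-1})^{\alpha/2}}\enspace.
\end{equation}
The left side is an average over fixed vectors, while the right side involves the worst direction. When $W$ is a weighted Gaussian Gram matrix and $\alpha$ is the total weight, the left side has mean at most $1$, and Hadamard's inequality controls the determinant. This gives Lemma~\ref{lem:main}, our only lemma. The theorem then splits as follows.
\begin{itemize}
\item The two upper bounds are this same lemma, used in $\R^n$ for estimation and in the parameter space for prediction. No localization or case distinction is needed.
\item The lower bound needs no further uniform estimate. Of the $n$ equations $\bX(\hat\beta-\beta^*)=\xi$, we keep only the one in the direction of $\xi$.
\end{itemize}

The closest earlier argument is Oliveira's \cite{Oliveira}, which builds on ideas of Audibert and Catoni. It too integrates a Laplace transform against a Gaussian measure. It then applies the variational formula for relative entropy to a family of shifted measures and controls the resulting smoothing error; \eqref{eq:idea} takes the place of these steps. Integrating exactly, so that a determinant appears, is the method of mixtures \cite{PKL,APS}. Detecting the least eigenvalue through one coordinate of a Gaussian vector is a device found in \cite{SST}. Negative moments and expected determinants are also used in \cite{HSW}, together with stochastic calculus, for shifted square matrices. Pairing the constraints with $\xi$ is weak duality, as in the lower bound on the norm of the interpolated noise in \cite[Lemma 2.2]{CLG}. From \cite{CL} we keep the decomposition of $\hat\beta-\beta^*$ and the truncation of the eigenvalues. Up to constants, Lemma~\ref{lem:main} can be obtained from the tools listed above. Our contribution is its direct proof and the short deduction of the theorem.

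Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Three elementary facts used along the way are checked in the appendix.

\paragraph{Notations}
The eigenvalues of $\Sigma$ are $\lambda_1\geq\dots\geq\lambda_p\geq0$, its rank is $d$, and $r_k(\Sigma)=\sum_{j\geq k}\lambda_j$. For symmetric matrices, $M\succeq N$ means that $M-N$ is positive semi-definite. We write $\wedge$ and $\vee$ for minimum and maximum, and $\lesssim$ for an inequality up to an absolute constant. The density of $\cN(0,C)$ is $\varphi_C$, and $\zeta$ is a standard Gaussian variable.

\section{Main results}\label{sec:main}

The parameters are those of \cite{CL}. Fix any constant $c_0\geq16$ and set
\[
k^*=\inf\Big\{k\leq d:\ \frac{r_k(\Sigma)}{\lambda_k}\geq c_0n\Big\},\qquad
\rho=\|\beta^*\|_2+\frac{4\|\xi\|_2}{\sqrt{r_{k^*}(\Sigma)}}\enspace.
\]
For $\eta,\gamma>0$, set
\begin{gather*}
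r^*(\eta)=\inf\Big\{r>0:\ \sum_{j=1}^p\lambda_j\wedge r^2\leq\eta nr^2\Big\}\enspace,\\
\bar r(\gamma)=\sup\Big\{r>0:\ \sum_{j=1}^p(\lambda_j\rho^2)\wedge r^2\leq\gamma\|\xi\|_2^2\Big\}\enspace,
\end{gather*}
where $\inf\emptyset=+\infty$ and $\sup\emptyset=0$.

\begin{Theorem}[Chinot and Lerasle, with explicit constants]\label{thm:main}
Suppose that $k^*<\infty$, and let $0<\eta\leq1/24$ and $0<\gamma\leq1/8$. Whatever the noise, with probability at least $1-4e^{-n/40}$,
\begin{equation}\label{eq:upper}
\|\hat\beta-\beta^*\|_2\leq\rho\qquad\text{and}\qquad
\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\leq\rho\,r^*(\eta)\vee\frac{5\|\xi\|_2}{\sqrt n}\enspace.
\end{equation}
If the rows of $\bX$ are i.i.d.\ $\cN(0,\Sigma)$ conditionally on $\xi$, then, with probability at least $1-3e^{-n/16}$,
\begin{equation}\label{eq:lower}
\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2\geq\bar r(\gamma)\wedge\frac{\|\xi\|_2}{\sqrt n}\enspace.
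\end{equation}
\end{Theorem}

This contains all of \cite[Theorem 1]{CL}, in which $c_0$ is a sufficiently large absolute constant (see Theorem 2 there), $\eta$ is sufficiently small, and the remaining constants are unspecified. Their hypothesis $k^*\leq cn$ is needed only through $k^*<\infty$. The event on which we prove \eqref{eq:upper} depends on $\bX$ alone, so \eqref{eq:upper} holds for all $\beta^*$ and $\xi$ simultaneously.

As in \cite{CL}, the bounds can be restated in terms of tail sums of the spectrum.

\begin{Corollary}\label{cor:rates}
Let $k=\lceil n/48\rceil$ and suppose that $k^*\leq k$. With probability at least $1-4e^{-n/40}$,
\[
\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2^2\lesssim\frac{\|\beta^*\|_2^2\,r_k(\Sigma)\vee\|\xi\|_2^2}{n}\enspace.
\]
Suppose in addition that $\xi$ is independent of $\bX$ and that $\|\beta^*\|_2^2\,r_{k^*}(\Sigma)\leq\|\xi\|_2^2$. Let $\ell\leq p+1$ be the first index with $r_\ell(\Sigma)\leq r_{k^*}(\Sigma)/400$. With probability at least $1-3e^{-n/16}$,
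\[
\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2^2\geq\frac{\|\xi\|_2^2}{16(n\vee\ell)}\enspace.
\]
\end{Corollary}

\section{Proofs of the main results}\label{sec:proofs}

We work in an orthonormal eigenbasis of $\Sigma$. Then $\bX=[\,G\Lambda^{1/2},\,0\,]$, where $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ and $G\in\R^{n\times d}$ has i.i.d.\ $\cN(0,1)$ entries. Since $d\geq r_{k^*}(\Sigma)/\lambda_{k^*}\geq16n$, formula \eqref{eq:def} holds almost surely. Put $h=\hat\beta-\beta^*$ and $u=(\sqrt{\lambda_j}\,h_j)_{j\leq d}$. Then $\|u\|_2$ is the prediction error, and
\begin{equation}\label{eq:u}
Gu=\xi,\qquad\sum_{j=1}^d\frac{u_j^2}{\lambda_j}\leq\|h\|_2^2\enspace.
\end{equation}

\subsection{Proof of the estimation bound}\label{sec:est}

We first prove the eigenvalue inequality behind both upper bounds.

\begin{Lemma}\label{lem:main}
Let $Z\in\R^{m\times q}$ have i.i.d.\ $\cN(0,1)$ entries. Let $A=\diag(a_1,\dots,a_m)$ with $0\leq a_i\leq1$ and $\alpha=\Tr A>0$, and let $B=\diag(b_1,\dots,b_q)$ with $b_j>0$ and $\Tr B\leq1$. With probability at least $1-2e^{-\alpha/40}$,
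\[
Z^TAZ+B^{-1}\succeq\frac\alpha8\,I_q\enspace.
\]
\end{Lemma}

\begin{proof}
Write $W=Z^TAZ$, $K=W+B^{-1}$, $\mu=\lambda_{\min}(K)$ and $\Delta=\det B\,\det K$. The variables $W_{jj}=\sum_ia_iZ_{ij}^2$ are independent with mean $\alpha$, so Hadamard's inequality \eqref{eq:hadamard} gives
\begin{equation}\label{eq:det}
\E\Delta\leq\E\prod_j(1+b_jW_{jj})=\prod_j(1+\alpha b_j)\leq e^\alpha\enspace.
\end{equation}

For fixed $z\in\R^q$ we have $Zz\sim\cN(0,\|z\|_2^2I_m)$. By \eqref{eq:laplace} and Bernoulli's inequality $1+a_is\geq(1+s)^{a_i}$ for $s\geq0$,
\[
\|z\|_2^\alpha\,\E e^{-z^TWz/2}=\|z\|_2^\alpha\prod_i\big(1+a_i\|z\|_2^2\big)^{-1/2}\leq1\enspace.
\]
Integrate this against $\varphi_B$. Since $e^{-z^TWz/2}\varphi_B(z)=\Delta^{-1/2}\varphi_{K^{-1}}(z)$, Tonelli's theorem gives
\begin{equation}\label{eq:mix}
1\geq\E\Big[\Delta^{-1/2}\int\|z\|_2^\alpha\,\varphi_{K^{-1}}(z)\,dz\Big]\geq\E\big[\Delta^{-1/2}\mu^{-\alpha/2}\big]\;\E|\zeta|^\alpha\enspace.
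\end{equation}
The last step, which is \eqref{eq:idea}, uses $\|z\|_2\geq|\langle z,v\rangle|$, where $v$ is a unit eigenvector of $K$ for $\mu$. Under $\varphi_{K^{-1}}$, the variable $\langle z,v\rangle$ has law $\cN(0,1/\mu)$.

By \eqref{eq:moment}, $\E|\zeta|^\alpha\geq2^{-1/2}(\alpha/e)^{\alpha/2}$. H\"older's inequality, \eqref{eq:det} and \eqref{eq:mix} therefore give
\[
\E\mu^{-\alpha/3}\leq\Big(\E\big[\Delta^{-1/2}\mu^{-\alpha/2}\big]\Big)^{2/3}(\E\Delta)^{1/3}\leq2^{1/3}\Big(\frac{e^2}\alpha\Big)^{\alpha/3}\enspace.
\]
By Markov's inequality, $\bP(\mu<\alpha/8)\leq2^{1/3}(e^2/8)^{\alpha/3}\leq2e^{-\alpha/40}$, because $\log8>2.075$.
\end{proof}

Apply Lemma~\ref{lem:main} to $Z=G^T$ and $B=I_n/n$, with $a_i=\lambda_i/\lambda_{k^*}$ for $k^*\leq i\leq d$ and $a_i=0$ for $i<k^*$. Here $\alpha=r_{k^*}(\Sigma)/\lambda_{k^*}\geq16n$. Hence, on an event $\Omega$ of probability at least $1-2e^{-2n/5}$,
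\[
\bX\bX^T\succeq\lambda_{k^*}\,GAG^T\succeq\lambda_{k^*}\Big(\frac\alpha8-n\Big)I_n\succeq\frac{r_{k^*}(\Sigma)}{16}\,I_n\enspace.
\]
On $\Omega$ we thus have $\|\bX^\dagger\xi\|_2^2=\xi^T(\bX\bX^T)^{-1}\xi\leq16\|\xi\|_2^2/r_{k^*}(\Sigma)$. Now $h=\bX^\dagger\xi-(I_p-\bX^\dagger\bX)\beta^*$, and $I_p-\bX^\dagger\bX$ is an orthogonal projection. So $\|h\|_2\leq\rho$ on $\Omega$.\qed

\subsection{Proof of the prediction bounds}\label{sec:pred}

\paragraph{Lower bound}
Condition on $\xi$. We may assume $\xi\neq0$, as \eqref{eq:lower} is trivial otherwise. Put
\[
r=\bar r(\gamma)\wedge\frac{\|\xi\|_2}{\sqrt n}>0,\qquad w_j=(\lambda_j\rho^2)\wedge r^2,\qquad g=\frac{G^T\xi}{\|\xi\|_2},\qquad S=\sum_{j=1}^dw_jg_j^2\enspace.
\]
Then $g\sim\cN(0,I_d)$. The sum defining $\bar r(\gamma)$ is continuous and non-decreasing in $r$, so $\sum_jw_j\leq\|\xi\|_2^2/8$. By \eqref{eq:u}, $\langle g,u\rangle=\|\xi\|_2$. If $\|h\|_2\leq\rho$ and $\|u\|_2\leq r$, the Cauchy--Schwarz inequality yields
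\[
\|\xi\|_2^2\leq S\sum_{j=1}^d\frac{u_j^2}{w_j}\leq S\Big(\frac{\|h\|_2^2}{\rho^2}+\frac{\|u\|_2^2}{r^2}\Big)\leq2S\enspace.
\]
Apply Markov's inequality to $e^{S/(4r^2)}$, and use \eqref{eq:laplace} together with $(1-x)^{-1/2}\leq e^x$ for $0\leq x\leq1/2$:
\[
\bP\big(2S\geq\|\xi\|_2^2\ \big|\ \xi\big)\leq e^{-\|\xi\|_2^2/(8r^2)}\prod_{j=1}^d\Big(1-\frac{w_j}{2r^2}\Big)^{-1/2}\leq e^{-\|\xi\|_2^2/(16r^2)}\leq e^{-n/16}\enspace.
\]
Averaging over $\xi$, we see that \eqref{eq:lower} fails with probability at most $\bP(\Omega^c)+e^{-n/16}\leq3e^{-n/16}$.\qed

\paragraph{Upper bound}
Now put $r=r^*(\eta)$. The function $s\mapsto\sum_j(\lambda_j/s^2)\wedge1$ is continuous and non-increasing on $(0,\infty)$, with limits $d>\eta n$ and $0$. So $0<r<\infty$, and the numbers
\[
b_j=\frac{\lambda_j\wedge r^2}{\eta nr^2}\quad(j\leq d)\qquad\text{satisfy}\qquad\sum_{j=1}^db_j=1,\qquad\frac1{b_j}\leq\frac n{24}\Big(1+\frac{r^2}{\lambda_j}\Big)\enspace.
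\]
Apply Lemma~\ref{lem:main} to $Z=G$, $A=I_n$ and this $B$. With probability at least $1-2e^{-n/40}$, we have $G^TG+B^{-1}\succeq(n/8)I_d$. Evaluating both quadratic forms at $u$ and using \eqref{eq:u},
\[
\frac n8\|u\|_2^2\leq\|\xi\|_2^2+\frac n{24}\big(\|u\|_2^2+r^2\|h\|_2^2\big)\enspace.
\]
If $\Omega$ also holds, this rearranges to
\[
\|u\|_2^2\leq\frac12\Big(\rho^2r^2+\frac{24\|\xi\|_2^2}n\Big)\leq\rho^2r^2\vee\frac{24\|\xi\|_2^2}n\enspace.
\]
The two events hold together with probability at least $1-4e^{-n/40}$. This proves \eqref{eq:upper} and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:rates}}

We argue as in \cite{CL}. Since $\sum_j\lambda_j\wedge r^2\leq nr^2/48+r_k(\Sigma)$ for all $r>0$, we have $r^*(1/24)^2\leq48\,r_k(\Sigma)/n$. The first claim follows from \eqref{eq:upper} and $r_k(\Sigma)\leq r_{k^*}(\Sigma)$. Under the additional assumptions, $\rho^2\leq25\|\xi\|_2^2/r_{k^*}(\Sigma)$, so
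\[
\sum_j(\lambda_j\rho^2)\wedge r^2\leq\ell r^2+\rho^2r_\ell(\Sigma)\leq\ell r^2+\frac{\|\xi\|_2^2}{16}\enspace.
\]
Hence $\bar r(1/8)^2\geq\|\xi\|_2^2/(16\ell)$, and \eqref{eq:lower} gives the second claim.\qed

\appendix
\section{Supplementary material}

\paragraph{Hadamard's inequality}
For a positive definite matrix $K$,
\begin{equation}\label{eq:hadamard}
\det K\leq\prod_jK_{jj}\enspace.
\end{equation}
Indeed, the eigenvalues of $(K_{ij}/\sqrt{K_{ii}K_{jj}})_{i,j}$ are positive with average $1$, so their product is at most $1$.

\paragraph{Two Gaussian integrals}
Rescaling the Gaussian density shows that
\begin{equation}\label{eq:laplace}
\E e^{-t\zeta^2/2}=(1+t)^{-1/2},\qquad t>-1\enspace.
\end{equation}
For $\alpha>0$, the inequality $\log(1+x)\geq x-x^2/2$ at $x=s/\sqrt\alpha\geq0$ gives
\begin{equation}\label{eq:moment}
\begin{split}
\E|\zeta|^\alpha&\geq\sqrt{\frac2\pi}\int_0^\infty(\sqrt\alpha+s)^\alpha e^{-(\sqrt\alpha+s)^2/2}\,ds\\
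&\geq\sqrt{\frac2\pi}\Big(\frac\alpha e\Big)^{\alpha/2}\int_0^\infty e^{-s^2}\,ds=\frac1{\sqrt2}\Big(\frac\alpha e\Big)^{\alpha/2}\enspace.
\end{split}
\end{equation}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{APS}
Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari, \emph{Improved algorithms for linear stochastic bandits}, Advances in Neural Information Processing Systems \textbf{24} (2011).

\bibitem{BLLT}
P.~L.~Bartlett, P.~M.~Long, G.~Lugosi and A.~Tsigler, \emph{Benign overfitting in linear regression}, Proc. Natl. Acad. Sci. USA \textbf{117} (2020), 30063--30070.

\bibitem{CL}
G.~Chinot and M.~Lerasle, \emph{On the robustness of the minimum $\ell_2$ interpolator}, arXiv:2003.05838 (2020).

\bibitem{CLG}
G.~Chinot, M.~L\"offler and S.~van de Geer, \emph{On the robustness of minimum norm interpolators and regularized empirical risk minimizers}, Ann. Statist. \textbf{50} (2022), 2306--2333; arXiv:2012.00807.

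\bibitem{PKL}
V.~H.~de la Pe\~na, M.~J.~Klass and T.~L.~Lai, \emph{Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws}, Ann. Probab. \textbf{32} (2004), 1902--1933.

\bibitem{Dirksen}
S.~Dirksen, \emph{Tail bounds via generic chaining}, Electron. J. Probab. \textbf{20} (2015), no.~53.

\bibitem{Gordon}
Y.~Gordon, \emph{Some inequalities for Gaussian processes and applications}, Israel J. Math. \textbf{50} (1985), 265--289.

\bibitem{HKNPU}
A.~Hinrichs, D.~Krieg, E.~Novak, J.~Prochno and M.~Ullrich, \emph{Random sections of ellipsoids and the power of random information}, arXiv:1901.06639 (2019).

\bibitem{HSW}
X.~Hu, Z.~Song and X.~Wu, \emph{Least singular values of Gaussian matrices with deterministic shifts}, arXiv:2610.27008 (2026).

\bibitem{KZSS}
F.~Koehler, L.~Zhou, D.~J.~Sutherland and N.~Srebro, \emph{Uniform convergence of interpolators: Gaussian width, norm bounds, and benign overfitting}, Advances in Neural Information Processing Systems \textbf{34} (2021).

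\bibitem{LS}
G.~Lecu\'e and Z.~Shang, \emph{A geometrical viewpoint on the benign overfitting property of the minimum $\ell_2$-norm interpolant estimator and its universality}, arXiv:2203.05873 (2022).

\bibitem{Mourtada}
J.~Mourtada, \emph{Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices}, Ann. Statist. \textbf{50} (2022); arXiv:1912.10754.

\bibitem{Oliveira}
R.~I.~Oliveira, \emph{The lower tail of random quadratic forms with applications to ordinary least squares}, Probab. Theory Related Fields \textbf{166} (2016), 1175--1194; arXiv:1312.2903.

\bibitem{SST}
A.~Sankar, D.~A.~Spielman and S.-H.~Teng, \emph{Smoothed analysis of the condition numbers and growth factors of matrices}, SIAM J. Matrix Anal. Appl. \textbf{28} (2006), 446--476.

\bibitem{Zhivotovskiy}
N.~Zhivotovskiy, \emph{Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle}, arXiv:2108.08198 (2021).

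\bibitem{ZKSS}
L.~Zhou, F.~Koehler, D.~J.~Sutherland and N.~Srebro, \emph{Optimistic rates: a unifying theory for interpolation learning and regularization in linear regression}, arXiv:2112.04470 (2021).

\end{thebibliography}
\end{footnotesize}

\end{document}
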